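\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[a4paper,margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}_{\mathcal R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\uh}{\underline{h}}
\newcommand{\dX}{\,d^\diamond_{\cR}X}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Necessary and Sufficient Conditions for It\^o's Formula\\ for Gaussian Processes with Stochastic Discontinuities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

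\begin{abstract}
We characterize the weakly regulated Gaussian processes with variance of bounded variation that satisfy the It\^o formula of Bender (Ann.\ Probab.\ 48, 2020). The test functions from the Cameron-Martin space must have vanishing quadratic variation in a local sense, and the covariance matrix of the jumps must be Hilbert-Schmidt. It need not be of trace class. We identify the smoothness that the function needs beyond the trace class, and we prove a formula with averaged integrands which needs no summability of the jumps. For the fractional inverse Gaussian process, the exact range of Hurst parameters is $H>1/8$.
\end{abstract}

\section{Introduction}

Let $X$ be a centered Gaussian process whose variance function $V$ is of bounded variation. For stochastically continuous $X$, It\^o's formula in the Skorokhod sense,
\[
F(X_T)=F(X_0)+\int_0^TF'(X_s)\,d^\diamond X_s+\frac12\int_0^TF''(X_s)\,dV(s),
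\]
goes back to Al\`os, Mazet and Nualart \cite{AMN}. It is known under many sets of conditions on a kernel representation or on the covariance \cite{MV,KRT,KR,LN,HJT,Leb}. Bender \cite{Be} unified such results and admitted stochastic discontinuities. If $X$ is stochastically right-continuous with left limits (RCLL), his formula is
\begin{align}\label{eq:rcll}
F(X_T)={}&F(X_0)+\int_0^TF'(X_{s-})\,d^\diamond X_s+\frac12\int_0^TF''(X_{s-})\,dV^c(s)\\
&+\sum_{s\in D_X}\Bigl(F(X_s)-F(X_{s-})-F'(X_{s-})\Delta X_s+F''(X_{s-})E[X_{s-}\Delta X_s]\Bigr),\nonumber
\end{align}
where $D_X$ is the set of stochastic discontinuities and $V^c$ is the continuous part of $V$. The integral is defined by testing against a dense subspace of the Cameron-Martin space. Bender assumes that this space is separable, that the test functions have finite $2$-variation with no continuous part, and that $\sum_sE[(\Delta X_s)^2]<\infty$. We know of no later weakening of these assumptions.

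In this paper we determine when the formula is true. In the stochastically RCLL case, \eqref{eq:rcll} holds for all sufficiently smooth $F$ if and only if the single integral $\int_0^TX_{s-}\,d^\diamond X_s$ exists. This happens if and only if two conditions are met. First, every test function $u$ admits a finite measure $m$ such that, for all but countably many $y$,
\begin{equation}\label{eq:introQ}
(u(t)-u(y))^2=o\bigl(m([y\wedge t,y\vee t])\bigr),\qquad t\to y.
\end{equation}
Second,
\begin{equation}\label{eq:introHS}
\sum_{s,t\in D_X}E[\Delta X_s\,\Delta X_t]^2<\infty.
\end{equation}
Theorem \ref{thm:main} gives the characterization for general weakly regulated processes, and it contains the main theorem of \cite{Be}. Three further results complete the picture.
\begin{itemize}
\item[(i)] If $F'$ and $F''$ are suitably averaged across each jump, the sum in \eqref{eq:rcll} disappears, and so does the need for \eqref{eq:introHS}. The resulting formula holds for $\mathcal C^2$-functions, and the condition on the test functions alone is necessary and sufficient for it (Theorem \ref{thm:avg}).
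\item[(ii)] Under \eqref{eq:introHS} we use four square-integrable derivatives of $F$, whereas two derivatives suffice under Bender's condition. This loss is unavoidable, and it occurs in full as soon as the variances of the jumps are allowed to be non-summable (Theorem \ref{thm:sharp}).
\item[(iii)] For fractional Brownian motion time-changed by a subordinator with L\'evy measure $\nu$, the formula is proved in \cite{Be} when $\int_0^1x^{2H}\nu(dx)<\infty$. For smooth $F$ the exact condition is $\int_0^1x^{4H}\nu(dx)<\infty$ (Theorem \ref{thm:fbm}).
\end{itemize}

Section \ref{sec:prelim} fixes the setting and proves an estimate for sums of Wick products. Section \ref{sec:int} recalls the integral and introduces our conditions. The It\^o formulas and their converses are proved in Section \ref{sec:ito}, and the smoothness of $F$ is examined in Section \ref{sec:sharp}. Section \ref{sec:fbm} treats subordinated fractional Brownian motion, and Section \ref{sec:lit} relates the results to earlier work. The appendix contains the deterministic chain rule, with its converse, on which the proofs rest.

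\section{Functions of weakly regulated processes}\label{sec:prelim}

Let $(X_t)_{t\in[0,T]}$ be a centered Gaussian process. We write $(L^2_X)$ for the space of square-integrable functionals of $X$, with norm $\|\cdot\|$ and inner product $\ip\cdot\cdot$, and $H_X$ for the closed linear span of the $X_t$. The Cameron-Martin space $CM_X$ consists of the functions $\uh(t)=\ip{X_t}h$, $h\in H_X$. The $S$-transform of $\xi\in(L^2_X)$ is $(S\xi)(h)=E[\xi\,e^{h-\|h\|^2/2}]$. If $f_n$ denotes the symmetric kernel of $\xi$ in the $n$th chaos, then
\[
(S\xi)(h)=\sum_n\ip{f_n}{h^{\otimes n}},\qquad \|\xi\|^2=\sum_nn!\,\|f_n\|^2 .
\]
The values of $S\xi$ on a dense subset of $H_X$ determine $\xi$. The Wick product is defined by $S(\xi\diamond\eta)=(S\xi)(S\eta)$. See \cite{Ja} for these facts.

Throughout, we assume that $V(t)=\|X_t\|^2$ is of bounded variation, that $\lambda:=\sup V>0$, and that $X$ is \emph{weakly regulated}, i.e., that the one-sided limits $X_{s\pm}$ exist weakly in $H_X$. We do not assume that $H_X$ is separable. For processes and functions alike, we put $X_{0-}=X_0$, $X_{T+}=X_T$ and
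\[
\Delta^+X_s=X_{s+}-X_s,\qquad\Delta^-X_s=X_s-X_{s-},\qquad\Delta X_s=X_{s+}-X_{s-}.
\]
In $H_X$, convergence in probability is norm convergence. Hence $s\notin D_X$ if and only if $\Delta^\pm X_s=0$ and $\Delta^\pm V(s)=0$.

Let $\Lambda=[\inf V,\lambda]$, let $\gamma_v$ be the centered normal law with variance $v$, and let $\psi_G(v,x)=\int G(x+z)\,\gamma_v(dz)$.

\begin{defi}
The class $\cG_2$ consists of all $F\in\mathcal C^2(\R)$ with $F,F',F''\in L^2(\gamma_\lambda)$. The class $\cG_4$ consists of all $F\in\cG_2$ having weak derivatives $F'''$ and $F''''$ whose $L^2(\gamma_v)$-norms are bounded over $v\in\Lambda\setminus\{0\}$. We call $F\in\cG_2$ \emph{nondegenerate} if $\psi_{F''}(v,0)\ne0$ for every $v\in\Lambda$.
\end{defi}

The functions $x^2$, $e^x$ and $\cos x$ are nondegenerate. For $0<v\le\lambda$, the density of $\gamma_v$ is dominated by that of $\gamma_\lambda$ outside $[-\sqrt\lambda,\sqrt\lambda]$. So a continuous function in $L^2(\gamma_\lambda)$ is bounded in $L^2(\gamma_v)$, uniformly in $v\le\lambda$. In particular, $\cG_4$ contains every $\mathcal C^4$-function in the Gaussian Sobolev space $W^{4,2}(\gamma_\lambda)$. If $\inf V>0$, then $\cG_4=W^{4,2}(\gamma_\lambda)$.

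For $G\in L^2(\gamma_\lambda)$, the function $\psi_G$ is a smooth solution of $\partial_v\psi_G=\frac12\partial_x^2\psi_G$ on $(0,2\lambda)\times\R$. It is continuous up to $v=0$ if $G$ is continuous, and $\partial_x\psi_G=\psi_{G'}$ if $G'\in L^2(\gamma_\lambda)$. Thus, for $F\in\cG_2$ and $\psi=\psi_F$,
\begin{equation}\label{eq:psi}
\psi,\ \partial_v\psi,\ \partial_x\psi,\ \partial_x^2\psi\text{ are continuous on }[0,2\lambda)\times\R,\text{ and $\psi$ is smooth for }v>0.
\end{equation}
Any such $\psi$ satisfies, on bounded subsets of $[0,\lambda]\times\R$,
\begin{equation}\label{eq:holder}
|\partial_x\psi(v',x')-\partial_x\psi(v,x)|\le C\bigl(|x'-x|+|v'-v|^{1/2}\bigr).
\end{equation}
To see this, write $\partial_x\psi(v,x)=(\psi(v,x+r)-\psi(v,x))/r+O(r)$ and take $r=|v'-v|^{1/2}$.

It is convenient to treat the process and its variance together. The convex set
\[
\cK=\{(v,x)\in\Lambda\times H_X;\ \|x\|^2\le v\}
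\]
contains $\bX_s:=(V(s),X_s)$ and $\bX_{s\pm}:=(V(s\pm),X_{s\pm})$. For $(v,x)\in\cK$ we put
\[
\Psi_G(v,x)=\psi_G(v-\|x\|^2,x),
\]
so that $\Psi_G(\bX_s)=G(X_s)$. This is the conditional expectation, given $X$, of $G(x+(v-\|x\|^2)^{1/2}N)$, where $N$ is an independent standard normal variable. By Jensen's inequality and the Cameron-Martin formula,
\begin{equation}\label{eq:SPsi}
\|\Psi_G(v,x)\|\le\|G\|_{L^2(\gamma_v)},\qquad(S\Psi_G(v,x))(h)=\psi_G(v,\ip xh).
\end{equation}

\begin{lem}\label{lem:wick}
Let $k\in\{1,2\}$ and $G\in W^{k,2}(\gamma_\lambda)$. For finitely many $p_i=(v_i,x_i)\in\cK$ with $v_i>0$ and $d_i\in H_X$,
\[
\Bigl\|\sum_i\Psi_G(p_i)\diamond d_i^{\diamond k}\Bigr\|^2\le4\Bigl(\max_i\sum_{j=0}^kv_i^j\,\|\Psi_{G^{(j)}}(p_i)\|^2\Bigr)\sum_{i,l}|\ip{d_i}{d_l}|^k .
\]
\end{lem}
\begin{proof}
By \eqref{eq:SPsi}, the kernels of $\Psi_G(p_i)$ are $f_{n,i}=\partial_x^n\psi_G(v_i,0)\,x_i^{\otimes n}/n!$. Hence
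\[
\sum_{n\ge j}\frac{n!}{(n-j)!}\,n!\,\|f_{n,i}\|^2=\|x_i\|^{2j}\,\|\Psi_{G^{(j)}}(p_i)\|^2 .
\]
The kernel of order $n+k$ of the sum is the symmetrization of $\sum_if_{n,i}\otimes d_i^{\otimes k}$. Symmetrization is a contraction, so the squared norm of the sum is at most
\[
\sum_{i,l}\ip{d_i}{d_l}^k\sum_n(n+k)!\,\ip{f_{n,i}}{f_{n,l}}.
\]
Apply the Cauchy-Schwarz inequality to the inner sum, and note that $(n+k)!/n!$ equals $n+1$ or $n(n-1)+4n+2$.
\end{proof}

\section{Wick-Skorokhod integration}\label{sec:int}

Let $\cR$ be a vector space of functions on $[0,T]$. As in \cite{Be}, $X$ is called \emph{$\cR$-dense} if the subspace $\cA=\{h\in H_X;\ \uh\in\cR\}$ is dense in $H_X$. In that case, the Wick-Skorokhod integral of $Z:[0,T]\to(L^2_X)$ is the element of $(L^2_X)$, if there is one, such that
\[
S\Bigl(\int_0^TZ_s\dX_s\Bigr)(h)=\int_0^T(SZ_s)(h)\,d\uh(s)\qquad\text{for all }h\in\cA .
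\]
The integrals on the right are required to exist in the Henstock-Kurzweil sense \cite[Section 4]{Be}.

The Stieltjes measure $dV$ gives mass $\Delta V(s)$ to the point $s$. Integrals of bounded $(L^2_X)$-valued families against $dV$ or Lebesgue measure are taken in the weak (Pettis) sense. They exist whenever the $S$-transforms are Borel functions of the parameter, and they commute with $S$. For jointly measurable integrands they agree with the pathwise integrals.

For a finite Borel measure $m$ on $[0,T]$ we write $m[y,t]$ for the mass of the closed interval with endpoints $y$ and $t$, in either order.

\begin{defi}
A function $\phi(y,t)$ is \emph{negligible on} $E\subset[0,T]$ if there is a finite measure $m$ such that, for all but countably many $y\in E$,
\[
\phi(y,t)=o(m[y,t])\qquad\text{as }t\to y,\ t\ne y.
\]
We omit $E$ if $E=[0,T]$. The class $\cQ$ consists of the regulated functions $u$ for which
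\[
B_u(y,t):=(u(t)-u(y))\,(u(t-)+u(t+)-2u(y))
\]
is negligible.
\end{defi}

The measure $m$ may always be enlarged, and we shall assume that it dominates Lebesgue measure. Negligibility is preserved under linear combinations whose coefficients depend on $y$, and under countable unions of the sets $E$.

The class used in \cite{Be} is $W_2^*$. By \cite[Lemma 4.1]{No}, it consists of the functions $u$ of finite $2$-variation $v_2$ such that
\begin{equation}\label{eq:W2}
\inf\Bigl\{\sum_jv_2(u;(t_{j-1},t_j));\ 0=t_0<\dots<t_n=T\Bigr\}=0 .
\end{equation}

\begin{lem}\label{lem:negl}
Let $u$ be regulated.
\begin{itemize}
\item[(i)] Suppose that for every $\epsilon>0$ there is a measure $m_\epsilon$ of mass at most $\epsilon$ such that, for all but countably many $y\in E$, $|\phi(y,t)|\le m_\epsilon[y,t]$ for $t$ near $y$. Then $\phi$ is negligible on $E$.
\item[(ii)] Suppose that $(u(t)-u(y))^2$ is negligible on $E$ when $t$ is restricted to the continuity points of $u$. Then $(u(t\pm)-u(y))^2$ are negligible on $E$.
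\item[(iii)] If $(u(t)-u(y))^2$ is negligible, then $u\in\cQ$. The converse holds for right-continuous $u$. Moreover, $W_2^*\subset\cQ$.
\end{itemize}
\end{lem}
\begin{proof}
For (i), take $m=\sum_n2^nm_{4^{-n}}$. For (ii), approach $t$ from either side by continuity points $r$ and use $\limsup_{r\to t}m[y,r]\le m[y,t]$. The first two claims of (iii) follow from (ii). Finally, let $u\in W_2^*$, and take a partition for which the sum in \eqref{eq:W2} is at most $\epsilon$. The nondecreasing function $\omega(t)=\sum_jv_2(u;(t_{j-1},t_j)\cap[0,t])$ satisfies $(u(t)-u(y))^2\le|\omega(t)-\omega(y)|$ whenever $y$ and $t$ lie in the same open subinterval. So (i) applies with $m_\epsilon=d\omega$.
\end{proof}

For right-continuous $u$, membership in $\cQ$ is thus the same as \eqref{eq:introQ}. We consider the following conditions, in which both signs are required.
\begin{itemize}
\item[\bf(Q)] $\uh\in\cQ$ for every $h\in\cA$.
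\item[\bf(HS)] $\sum_{s,t}\ip{\Delta^\pm X_s}{\Delta^\pm X_t}^2<\infty$.
\item[\bf(T)] $\sum_s\bigl(\|\Delta^\pm X_s\|^2+V(s\pm)-\|X_{s\pm}\|^2\bigr)<\infty$.
\end{itemize}
The trace condition (T) is the summability assumption of \cite[Theorem 5.1]{Be}. It implies the Hilbert-Schmidt condition (HS) by the Cauchy-Schwarz inequality. Under (HS), the set $D_X$ is countable. Moreover, for finitely many $d_s\in H_X$,
\begin{equation}\label{eq:bessel}
\sum_s\ip{d_s}h^2=\Bigl\langle\sum_sd_s^{\otimes2},h^{\otimes2}\Bigr\rangle\le\|h\|^2\Bigl(\sum_{s,t}\ip{d_s}{d_t}^2\Bigr)^{1/2}.
\end{equation}
Hence (HS) implies that $\sigma_2(u):=\sum_s(|\Delta^-u(s)|^2+|\Delta^+u(s)|^2)$ is finite for all $u\in CM_X$.

\section{It\^o's formula}\label{sec:ito}

The jump terms of \cite[Theorem 5.1]{Be} are, up to sign,
\begin{align*}
J_s^\pm={}&\psi_F\bigl(V(s\pm)-\|X_{s\pm}\|^2,X_{s\pm}\bigr)-F(X_s)-F'(X_s)(X_{s\pm}-X_s)\\
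&-\tfrac12F''(X_s)\bigl(\|\Delta^\pm X_s\|^2+V(s\pm)-\|X_{s\pm}\|^2\bigr).
\end{align*}
They vanish for $s\notin D_X$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $X$ be a weakly regulated, $\cR$-dense, centered Gaussian process with variance of bounded variation. Fix a nondegenerate $F_0\in\cG_4$, for instance $F_0(x)=x^2$. The following are equivalent.
\begin{itemize}
\item[(i)] Conditions (Q) and (HS) hold.
\item[(ii)] The set $D_X$ is countable and, for every $F\in\cG_4$, the integral $\int_0^TF'(X_s)\dX_s$ exists and
\begin{equation}\label{eq:ito}
F(X_T)-F(X_0)=\int_0^TF'(X_s)\dX_s+\frac12\int_0^TF''(X_s)\,dV(s)+\sum_{s\in D_X}J_s^+-\sum_{s\in D_X}J_s^-,
\end{equation}
where both series converge unconditionally in $(L^2_X)$.
\item[(iii)] The set $D_X$ is countable and, for $F=F_0$, the integral $\int_0^TF'(X_s)\dX_s$ exists and each of the two series converges in $(L^2_X)$ in some order.
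\end{itemize}
If $X_{s+}=X_s$ for all $s$, these statements are also equivalent to:
\begin{itemize}
\item[(iv)] The integral $\int_0^TF_0'(X_s)\dX_s$ exists.
\end{itemize}
Finally, whenever (Q) and (T) hold, the conclusion of (ii) is true for every $F\in\cG_2$, and both series converge absolutely.
\end{thm}

We shall derive \eqref{eq:ito} from a formula without jump terms. Define
\[
\overline G_s=\int_0^1\Psi_G\bigl((1-\theta)\bX_{s-}+\theta\bX_{s+}\bigr)\,d\theta .
\]
This is a Gaussian analogue of Vol'pert's averaged superposition \cite{Vo}. It equals $G(X_s)$ for $s\notin D_X$. If $X$ is stochastically RCLL, then
\[
\overline G_s=\int_0^1\psi_G\bigl(\theta(1-\theta)\|\Delta X_s\|^2,\,X_{s-}+\theta\Delta X_s\bigr)\,d\theta ,
\]
which is the mean of $G$ along a Brownian bridge inserted into the jump.

\begin{thm}\label{thm:avg}
Let $X$ be as in Theorem \ref{thm:main}. If (Q) holds, then for every $F\in\cG_2$ the integral $\int_0^T\overline{F'}_s\dX_s$ exists and
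\begin{equation}\label{eq:avg}
F(X_T)-F(X_0)=\int_0^T\overline{F'}_s\dX_s+\frac12\int_0^T\overline{F''}_s\,dV(s).
\end{equation}
Conversely, (Q) holds if this integral exists for one nondegenerate $F\in\cG_2$. When $D_X$ is countable, it is enough that the integral exists for one $F\in\cG_2$ which is not affine.
\end{thm}

As in \cite{Be}, and originally in \cite{Ku}, we apply a deterministic chain rule to the $S$-transform of $F(X_t)$. We always use Theorem \ref{thm:chain} with $\psi=\psi_F$ and $u=\uh$; note that $\uh^2\le\|h\|^2V$. If $F$ is nondegenerate, we call $h$ \emph{small} when $\psi_{F''}$ has no zero on $\Lambda\times[-\sqrt\lambda\|h\|,\sqrt\lambda\|h\|]$. By continuity, every $h$ becomes small after multiplication by a suitable positive number.

\begin{proof}[Proof of Theorem \ref{thm:avg}]
By \eqref{eq:SPsi}, the functions $\bar g$ and $\bar k$ of Theorem \ref{thm:chain} are the $S$-transforms at $h$ of $\overline{F'}$ and $\frac12\overline{F''}$. Under (Q), part (a) of that theorem says that the random variable
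\[
F(X_T)-F(X_0)-\frac12\int_0^T\overline{F''}_s\,dV(s)\in(L^2_X)
\]
has the $S$-transform $\int_0^T\bar g\,d\uh$ at every $h\in\cA$. This proves the first assertion.

For the converse we only use that the scalar integrals $\int_0^T\bar g\,d\uh$, $h\in\cA$, exist. If $F$ is nondegenerate, Theorem \ref{thm:chain}(b) gives $\uh\in\cQ$ for small $h\in\cA$, and then for all $h\in\cA$ by scaling.

Now let $D_X$ be countable, let $F$ not be affine, and fix $h\in\cA$. Take $y\notin D_X$ with $V(y)>0$. By density there is $h_0\in\cA$ with $\underline{h_0}(y)\ne0$. The continuous function $\psi_{F''}(V(y),\cdot)$ is not identically zero, since otherwise $F''(X_y)=0$ by \eqref{eq:SPsi}. So there are three values of $\tau$ for which $\psi_{F''}(V,\uh+\tau\underline{h_0})$ is nonzero at $y$, and hence keeps its sign on an interval $U$ around $y$. By Theorem \ref{thm:chain}(b), $B_{\uh+\tau\underline{h_0}}$ is negligible on $U$ for these three values. It is a polynomial of degree at most two in $\tau$, so $B_{\uh}$ is negligible on $U$. Countably many such intervals cover $\{V>0\}\setminus D_X$, and $B_{\uh}$ is negligible on $\{V=0\}$ by the same theorem. Thus $\uh\in\cQ$.
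\end{proof}

We next estimate the jump terms. For $p=(v,x)$ and $p'=(v',x')$ in $\cK$ with $v=\|x\|^2$, write $d=x'-x$, $w=v'-v$ and
\[
J(p,p')=\Psi_F(p')-F(x)-F'(x)\diamond d-\tfrac12F''(x)\,w .
\]
We have $F'(x)\diamond d=F'(x)d-F''(x)\ip xd$ by \cite[Proposition 1.3.3]{Nu}, and $w-2\ip xd=\|d\|^2+v'-\|x'\|^2$. Therefore $J_s^\pm=J(\bX_s,\bX_{s\pm})$.

\begin{prop}\label{prop:J}
The following hold with constants $C$ depending only on $F$ and $\Lambda$.
\begin{itemize}
\item[(a)] If $F\in\cG_4$, then $J(p,p')=M(p,p')+R(p,p')$, where $\|R(p,p')\|\le C|w|$ and
\begin{equation}\label{eq:SM}
(SM(p,p'))(h)=c(h)\ip dh^2,\quad c(h)=\int_0^1(1-\theta)\,\psi_{F''}(v+\theta w,\ip{x+\theta d}h)\,d\theta .
\end{equation}
Moreover, for finitely many pairs $(p_i,p_i')$,
\begin{equation}\label{eq:sumM}
\Bigl\|\sum_iM(p_i,p_i')\Bigr\|^2\le C\sum_{i,l}\ip{d_i}{d_l}^2 .
\end{equation}
\item[(b)] If $F\in\cG_2$, then $\|J(p,p')\|\le C(\|d\|^2+v'-\|x'\|^2+|w|)$.
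\end{itemize}
\end{prop}
\begin{proof}
(a) If $v=v'=0$, all terms vanish. Otherwise $p_\theta=(1-\theta)p+\theta p'\in\cK$ has a positive first coordinate for $0<\theta<1$. Put
\begin{align*}
M&=\int_0^1(1-\theta)\,\Psi_{F''}(p_\theta)\diamond d^{\diamond2}\,d\theta,\\
R&=w\int_0^1(1-\theta)\Bigl(\Psi_{F'''}(p_\theta)\diamond d+\frac w4\,\Psi_{F''''}(p_\theta)\Bigr)d\theta .
\end{align*}
By Lemma \ref{lem:wick} and \eqref{eq:SPsi}, the integrands are uniformly bounded in $(L^2_X)$, and \eqref{eq:SM} and \eqref{eq:sumM} hold. Taylor's formula for $\theta\mapsto\psi_F(v+\theta w,\ip{x+\theta d}h)$ and the heat equation show that $J$ and $M+R$ have the same $S$-transform.

(b) Subtracting an affine function, which does not change $J$, we may assume $F'(0)=0$. We may also enlarge the Gaussian space by independent normal variables. If $\zeta$ and $\eta$ belong to this space and $\|\zeta\|^2\in\Lambda$, then $\|F'(\zeta)\|\le C\|\zeta\|$ by \eqref{eq:holder} and the Gaussian Poincar\'e inequality. Since $F'(\zeta)\eta=F'(\zeta)\diamond\eta+F''(\zeta)\ip\zeta\eta$, Lemma \ref{lem:wick} with $k=1$ gives
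\begin{equation}\label{eq:prod}
\|F'(\zeta)\,\eta\|\le C\|\zeta\|\,\|\eta\| .
\end{equation}
Let $z=x'+(v'-\|x'\|^2)^{1/2}N$ with $N$ as in Section \ref{sec:prelim}. Then $\|z-x\|^2=\|d\|^2+v'-\|x'\|^2$ and
\[
J=E\bigl[F(z)-F(x)-F'(x)(z-x)\,\big|\,X\bigr]-\tfrac12F''(x)\|z-x\|^2 .
\]
It remains to bound the norm of the expression under the conditional expectation.

Write $x=\rho e$ and $z=\rho'e'$ with $\rho,\rho'\ge0$ and unit vectors $e,e'$ at an angle $\alpha\in[0,\pi]$. Replacing $z$ by $\rho e'$ changes the expression by $\int_\rho^{\rho'}(F'(re')-F'(x))e'\,dr$. By \eqref{eq:prod}, this has norm at most $C|\rho'^2-\rho^2|=C|w|$. Next let $x_\theta=\rho(e\cos\theta+e^\perp\sin\theta)$, $0\le\theta\le\alpha$, be a circular arc from $x$ to $\rho e'$, and let $\phi(\theta)=F(x_\theta)-F'(x)x_\theta$. What is left of the expression is $\phi(\alpha)-\phi(0)$. We have $\phi'(0)=0$ and
\[
\phi''(\theta)=F''(x_\theta)\dot x_\theta^2-F'(x_\theta)x_\theta+F'(x)x_\theta .
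\]
Since $\dot x_\theta$ is independent of $x_\theta$, \eqref{eq:prod} yields $\|\phi''(\theta)\|\le C\rho^2$. So $\|\phi(\alpha)-\phi(0)\|\le C\rho^2\alpha^2$. Finally, $\rho\alpha\le\frac\pi2\|\rho e'-x\|\le\pi\|z-x\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that (Q) holds, $F\in\cG_2$, $h\in\cA$ and $\sigma_2(\uh)<\infty$. By parts (a) and (c) of Theorem \ref{thm:chain}, with $\hat p=p$,
\begin{align}\label{eq:Sito}
&S\Bigl(F(X_T)-F(X_0)-\frac12\int_0^TF''(X_s)\,dV(s)\Bigr)(h)\\
&\qquad=\int_0^T(SF'(X_s))(h)\,d\uh(s)+\sum_sS(J_s^+-J_s^-)(h),\nonumber
\end{align}
where the integral on the right exists and the sum converges absolutely. For $F\in\cG_4$ we write $J_s^\pm=M_s^\pm+R_s^\pm$ as in Proposition \ref{prop:J}(a). The series $\sum_sR_s^\pm$ converge absolutely, because $V$ is of bounded variation.

\emph{(i) implies (ii).} By \eqref{eq:sumM} and (HS), the series $\sum_sM_s^\pm$ satisfy the Cauchy criterion for unconditional convergence. Hence $\sum_sJ_s^\pm$ converge unconditionally. By \eqref{eq:bessel}, identity \eqref{eq:Sito} holds on all of $\cA$, and the sum in it commutes with $S$. So the Wick-Skorokhod integral exists and \eqref{eq:ito} holds.

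The last assertion of the theorem follows in the same way, since Proposition \ref{prop:J}(b) gives absolute convergence under (T). Clearly (ii) implies (iii) and (iv).

In the rest of the proof $F=F_0$. Changing the sign of $F_0$ if necessary, we may assume that the coefficient in \eqref{eq:SM} satisfies $c(0)\ge c_0>0$ for all pairs $(p,p')$.

\emph{(iii) implies (i).} Fix a sign, put $d_s=X_{s\pm}-X_s$, and let $c_s$ be the coefficient \eqref{eq:SM} of $M^\pm_s$. The second chaos component of $M_s^\pm$ is $c_s(0)d_s^{\diamond2}$. So, for finite $D\subset D_X$,
\[
\Bigl\|\sum_{s\in D}M_s^\pm\Bigr\|^2\ge2\sum_{s,t\in D}c_s(0)c_t(0)\ip{d_s}{d_t}^2\ge2c_0^2\sum_{s,t\in D}\ip{d_s}{d_t}^2 .
\]
The left-hand side is bounded along a sequence of sets increasing to $D_X$. This proves (HS), and so $\sigma_2(\uh)<\infty$ for all $h$. By Theorem \ref{thm:chain}(c), the integrals $\int_0^T\bar g\,d\uh$ exist for all $h\in\cA$. We saw in the proof of Theorem \ref{thm:avg} that this implies (Q).

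\emph{(iv) implies (i), if $X_{s+}=X_s$ for all $s$.} All functions $\uh$ are now right-continuous. Theorem \ref{thm:chain}(d) gives $\sigma_2(\uh)<\infty$ for small $h\in\cA$, and hence for all $h\in\cA$. Condition (Q) follows as in the previous step, so \eqref{eq:Sito} holds on $\cA$. We have $M_s^+=0$, and by (iv) the integral on the right of \eqref{eq:Sito} is an $S$-transform. Consequently there is $\Xi\in(L^2_X)$ such that, with $d_s=X_{s-}-X_s$,
\[
(S\Xi)(h)=\sum_sc_s(h)\ip{d_s}h^2,\qquad h\in\cA .
\]
Replace $h$ by $\tau h$, divide by $\tau^2$ and let $\tau\to0$. Since $c_s(\tau h)\to c_s(0)$ uniformly in $s$, the second chaos kernel $f_2$ of $\Xi$ satisfies
\[
\ip{f_2}{h^{\otimes2}}=\sum_sc_s(0)\ip{d_s}h^2\ge c_0\sum_{s\in D}\ip{d_s}h^2
\]
for every finite set $D$. The inequality between the outer terms extends to all $h\in H_X$ by density. Take $h=d_t$ and sum over $t\in D$. With $Q_D=\sum_{s\in D}d_s^{\otimes2}$, this gives $c_0\|Q_D\|^2\le\ip{f_2}{Q_D}$. Hence
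\[
\sum_{s,t\in D}\ip{d_s}{d_t}^2=\|Q_D\|^2\le\|f_2\|^2/c_0^2,
\]
and (HS) follows.
\end{proof}

The version with left limits announced in the introduction has the same proof.

\begin{cor}\label{cor:rcll}
In the setting of Theorem \ref{thm:main}, let $X$ be stochastically RCLL. Then $\int_0^TF_0'(X_{s-})\dX_s$ exists if and only if (Q) and (HS) hold. In that case \eqref{eq:rcll} holds for every $F\in\cG_4$, and its series converges unconditionally in $(L^2_X)$.
\end{cor}
\begin{proof}
Here $\bX_{s+}=\bX_s$ and $V(s-)=\|X_{s-}\|^2$. Use parts (c) and (d) of Theorem \ref{thm:chain} with $\hat p(s)=p(s-)$. Then \eqref{eq:Sito} holds with $X_{s-}$ in both integrands and with $J(\bX_{s-},\bX_s)$ in place of $J_s^+-J_s^-$. Proposition \ref{prop:J}(a) applies to these terms with $d_s=\Delta X_s$. The proofs that (i) implies (ii) and that (iv) implies (i) now apply without further change. To obtain \eqref{eq:rcll}, cancel the atoms of $\frac12F''(X_{s-})\,dV(s)$ against the last term of $J(\bX_{s-},\bX_s)$, and expand the Wick product.
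\end{proof}

\begin{exmp}\label{ex:circle}
Let $X_t=\xi\cos w(t)+\eta\sin w(t)$, where $\xi,\eta$ are independent standard normal and $w$ is continuous, deterministic and not constant. Then $V\equiv1$ and $X$ has continuous paths. As $H_X$ is two-dimensional, $\cA=H_X$ whenever $X$ is $\cR$-dense. Since $\|X_t-X_y\|$ is locally comparable to $|w(t)-w(y)|$, condition (Q) means that $w\in\cQ$.

(i) The function $w(t)=t\sin(e^{1/t})$ is smooth on $(0,T]$, so it belongs to $\cQ$ and It\^o's formula holds. It has infinite $p$-variation for every $p$, so $X$ is not $W_2^*$-dense.

(ii) A finite measure satisfies $m[y,t]=O(|t-y|)$ at almost every $y$. By the law of the iterated logarithm and Fubini's theorem, a typical Brownian path $w$ is therefore not in $\cQ$. For such $w$, Theorem \ref{thm:avg} shows that $\int_0^TF'(X_s)\dX_s$, $F\in\cG_2$, exists only if $F$ is affine, whatever $\cR$ is.
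\end{exmp}

\section{Smoothness of the function}\label{sec:sharp}

For unit variance, $\cG_4=W^{4,2}(\gamma_1)$. We now show that no further function from $\cG_2$ can be admitted in Theorem \ref{thm:main}(ii), however slowly the sum of the variances of the jumps diverges.

\begin{thm}\label{thm:sharp}
Let $F\in\mathcal C^2(\R)\cap W^{2,2}(\gamma_1)$ with $F\notin W^{4,2}(\gamma_1)$, and let $\epsilon_k>0$ with $\sum_k\epsilon_k=\infty$. There is a stochastically RCLL, $W_2^*$-dense Gaussian process $X$ with $V\equiv1$ such that:
\begin{itemize}
\item[(i)] $CM_X\subset\cQ$ and (HS) holds;
\item[(ii)] $D_X\subset\{s_1<s_2<\cdots\}$ and $\|\Delta X_{s_k}\|^2\le\epsilon_k$ for all $k$;
\item[(iii)] $\int_0^TF'(X_s)\dX_s$ does not exist for any $\cR$ for which $X$ is $\cR$-dense.
\end{itemize}
\end{thm}

\begin{proof}
Decreasing the $\epsilon_k$, we may assume that also $\sum_k\epsilon_k^2<\infty$. Expand $F=\sum_na_n\mathrm{He}_n/\sqrt{n!}$ in Hermite polynomials. Then $\sum_nn^4a_n^2=\infty$, so there are $\tau_n\downarrow0$ with
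\begin{equation}\label{eq:tau}
\sum_nn^4a_n^2\tau_n^2=\infty .
\end{equation}
For each $n$, the series $\sum_k\min(\epsilon_k/n,n^{-2})$ diverges. We can therefore split the positive integers into consecutive nonempty finite blocks $K_2,K_3,\dots$ and choose $b_k\ge0$ such that
\[
b_k^2\le\min(\epsilon_k/n,n^{-2})\quad(k\in K_n),\qquad\sum_{k\in K_n}b_k^2=\tau_n-\tau_{n+1}.
\]
Put $r_k=1-1/n$ for $k\in K_n$.

Let $\xi,\eta_1,\eta_2,\dots$ be independent standard normal, and let $0<s_1<s_2<\cdots$ converge to $T$. On $[s_k,s_{k+1})$, let $r(t)$ move affinely from $r_k$ to $r_{k+1}-b_{k+1}$, and let $\eta(t)$ move at constant speed along the quarter circle from $\eta_k$ to $\eta_{k+1}$. On $[0,s_1)$ put $r=r_1-b_1$ and $\eta=\eta_1$. Define
\[
X_t=r(t)\,\xi+\sqrt{1-r(t)^2}\;\eta(t)\quad(t<T),\qquad X_T=\xi .
\]
Then $V\equiv1$. As $r(t)\to1$ for $t\to T$, the process is stochastically RCLL with $D_X\subset\{s_k\}$.

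Every $\uh$ is differentiable off a countable set, so $CM_X\subset\cQ$. The functions $\underline{\eta_k}$ are of bounded variation. The function $\underline\xi=r$ is a nondecreasing function minus a sawtooth with heights $b_j$, so that
\[
v_2(r;(s_k,T))\le2(1-r_k)^2+6\sum_{j>k}b_j^2\to0 .
\]
It is piecewise affine on $[0,s_k]$, and hence satisfies \eqref{eq:W2}. Thus $X$ is $W_2^*$-dense.

The curve $r\mapsto(r,\sqrt{1-r^2})$ has speed at most $\sqrt n$ on $[0,1-1/n]$. Therefore $d_k:=-\Delta X_{s_k}$ satisfies $\|d_k\|^2\le nb_k^2\le\epsilon_k$ for $k\in K_n$. Moreover $\ip{d_j}{d_k}=b_jb_k$ for $j\ne k$. This proves (i) and (ii).

Suppose that the integral in (iii) exists. Apply \eqref{eq:Sito}, together with Taylor's formula for $\psi_F(1,\cdot)$. We obtain $\Xi\in(L^2_X)$ such that, for $h\in\cA$,
\[
(S\Xi)(h)=\sum_k\ip{d_k}h^2\int_0^1(1-\theta)\,\psi_{F''}\bigl(1,\ip{X_{s_k}+\theta d_k}h\bigr)\,d\theta .
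\]
By \eqref{eq:bessel}, both sides are continuous in $h$, so the identity holds for $h=z\xi$, $z\in\R$. Since $\psi_F(1,z)=\sum_na_nz^n/\sqrt{n!}$, it becomes
\[
(S\Xi)(z\xi)=\sum_{n\ge2}\frac{a_nL_n}{\sqrt{n!}}\,z^n,\qquad L_n=n(n-1)\sum_kb_k^2\int_0^1(1-\theta)(r_k-\theta b_k)^{n-2}\,d\theta .
\]
Hence $a_nL_n=\ip\Xi{\mathrm{He}_n(\xi)/\sqrt{n!}}$, and $\sum_na_n^2L_n^2<\infty$ by Bessel's inequality.

On the other hand, all terms of $L_n$ are nonnegative. If $k\in K_m$ with $m\ge n\ge3$, then $(r_k-\theta b_k)^{n-2}\ge(1-2/n)^{n-2}\ge e^{-2}$. It follows that $L_n\ge\frac12e^{-2}n(n-1)\tau_n$, which contradicts \eqref{eq:tau}.
\end{proof}

The theorem applies to suitable $\mathcal C^3$-functions with compact support. So, for $\mathcal C^2$-functions, (T) is optimal among conditions that only bound the sizes of the jumps. We do not claim that (T) is necessary for an individual process to satisfy \eqref{eq:ito} on all of $\cG_2$.

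\section{Subordinated fractional Brownian motion}\label{sec:fbm}

Let $X_t=B^H_{A_t}$, where $B^H$ is a fractional Brownian motion with Hurst parameter $H\in(0,1)$ and $A$ is an independent subordinator with drift $\sigma$ and L\'evy measure $\nu$. For a fixed path $a$ of $A$, the Gaussian process $X^a_t=B^H_{a(t)}$ is stochastically RCLL and $W_2^*$-dense. Its variance $a^{2H}$ has the continuous part $2H\sigma\int_0^\cdot a(s)^{2H-1}ds$, read as zero if $\sigma=0$; see \cite[Section 6]{Be}.

Integration with respect to $X$ is defined there by conditioning. If the $W_2^*$-integral with respect to $X^a$ exists for almost every $a$ and equals $I(X^a,a)$ for a measurable functional $I$, then the integral with respect to $X$ is $I(X,A)$.

\begin{thm}\label{thm:fbm}
(i) Suppose that $\int_0^1x^{4H}\nu(dx)<\infty$. Let $F\in\mathcal C^4(\R)$ and its first four derivatives grow at most exponentially. Then $\int_0^TF'(X_{s-})\,d^\diamond X_s$ exists and, with the limit taken in probability,
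\begin{align*}
F(X_T)={}&F(0)+\int_0^TF'(X_{s-})\,d^\diamond X_s+\sigma H\int_0^TF''(X_{s-})A_s^{2H-1}\,ds\\
&+\lim_{n\to\infty}\sum_{s\le T,\ \Delta A_s>1/n}\Bigl(F(X_s)-F(X_{s-})-F'(X_{s-})\Delta X_s\\
&\hspace{11em}+\tfrac12F''(X_{s-})\bigl(A_s^{2H}-A_{s-}^{2H}-(\Delta A_s)^{2H}\bigr)\Bigr).
\end{align*}
(ii) If $\int_0^1x^{4H}\nu(dx)=\infty$, then for almost every $a$ neither $X^a_{s-}$ nor $\sin X^a_{s-}$ is Wick-Skorokhod integrable with respect to $X^a$, for any choice of $\cR$.
\end{thm}
\begin{proof}
Put $\rho_{st}=\ip{\Delta X^a_s}{\Delta X^a_t}$, so that $\rho_{ss}=(\Delta a(s))^{2H}$. We claim that $X^a$ satisfies (HS) if and only if $\sum_s(\Delta a(s))^{4H}<\infty$. For $H\ge1/2$ both statements are true, because $\sum_s\rho_{ss}<\infty$.

Let $H<1/2$. Increments of $B^H$ over non-overlapping intervals then have nonpositive covariance. On the other hand, for $0\le\alpha<\beta\le L:=a(T)$,
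\[
2\ip{B^H_\beta-B^H_\alpha}{B^H_L}=\beta^{2H}-\alpha^{2H}+(L-\alpha)^{2H}-(L-\beta)^{2H}\ge0 .
\]
Decompose $[0,L]$ into finitely many jump intervals of $a$, including the one at $s$, and the intervals between them. The two facts give $\sum_{t\ne s}|\rho_{st}|\le\rho_{ss}$. Thus $\rho_{ss}^2\le\sum_t\rho_{st}^2\le2\rho_{ss}^2$, which proves the claim.

By Campbell's theorem \cite[Section 3.2]{Ki}, $\sum_{s\le T}(\Delta A_s)^{4H}$ is almost surely finite if $\int_0^1x^{4H}\nu(dx)<\infty$, and almost surely infinite otherwise. Corollary \ref{cor:rcll}, with $F_0(x)=x^2$ and $F_0(x)=\cos x$, now yields (ii).

In case (i), the corollary yields the asserted formula for $X^a$, for almost every $a$. It remains to find the measurable functional. Solving the formula for the integral, with the $n$th sum in place of the limit, defines measurable functionals $I_n$. For almost every $a$, the variables $I_n(X^a,a)$ converge in $L^2$ to the integral with respect to $X^a$. By independence, $I_n(X,A)$ is therefore Cauchy in probability. Choose an almost surely convergent subsequence, and let $I$ be the pointwise limit along it where this exists, and zero elsewhere. By Fubini's theorem, $I$ has the required property.
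\end{proof}

\begin{exmp}
The condition in (i) holds for every subordinator if $H\ge1/4$. For an $\alpha$-stable or tempered $\alpha$-stable subordinator it means $H>\alpha/4$. The fractional inverse Gaussian process corresponds to $\alpha=1/2$. Its exact range is thus $H>1/8$, while \cite{Be} covers $H>1/4$. The averaged formula \eqref{eq:avg} holds for $X^a$ for every $a$ and every $H\in(0,1)$.
\end{exmp}

\section{Comparison to the literature}\label{sec:lit}

\begin{enumerate}
\item Bender \cite[Theorem 5.1]{Be} proves \eqref{eq:ito} for $\cR=W_2^*$. He assumes separability, (T), and a bound $Ce^{ax^2}$ with $a<1/(4\lambda)$ on $F\in\mathcal C^2$ and its first two derivatives. Then (Q) holds by Lemma \ref{lem:negl}(iii), and $F\in\cG_2$. His theorem is thus contained in the last assertion of Theorem \ref{thm:main}. Example \ref{ex:circle} and Section \ref{sec:fbm} show that both conditions on the process have been strictly weakened. The integral, the notion of a weakly regulated process and the form of the jump terms are due to him.
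\item The processes in \cite{AMN,MV,KRT,LN,HJT,Leb} are stochastically continuous, and they are $W_2^*$-dense by \cite[Section 8]{Be}. Kruk and Russo \cite{KR} assume that the covariance is of bounded variation in each variable, which also gives (Q) with $\cR=W_2^*$. By Theorem \ref{thm:avg}, (Q) is the exact condition in the stochastically continuous case.
\item Li and Gao \cite{LG} prove a pathwise formula for paths with jumps and finite $p$-variation, for any $p$. They use a rough integral and subtract Taylor polynomials of order $\lfloor p\rfloor$ from the jumps. Here the integral and the jump terms of \cite{Be} are kept, and convergence comes from cancellation in $(L^2_X)$.
\item Integrands averaged along a segment appear in Vol'pert's chain rule \cite{Vo} and in the $\nu$-integrals of Gradinaru et al.\ \cite{GNRV}. Estimates of weighted sums of Wick squares through derivatives of the weight, in the spirit of Lemma \ref{lem:wick}, are familiar from weighted power variations \cite{NNT}. The description of the Henstock-Kurzweil integral by a single control is due to Bendov\'a and Mal\'y \cite{BM}. Conditions on products of increments, related to the definition of $\cQ$, occur in Henstock's work on integration by parts \cite{He}.
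\end{enumerate}

\appendix
\section{A chain rule for the Henstock-Kurzweil integral and its converse}

The chain rules of \cite{No} and \cite[Theorem A.1]{Be} assume finite $p$-variation and are proved by refining partitions. We argue locally instead.

Let $V:[0,T]\to[0,\lambda]$ be of bounded variation, let $u$ be regulated with $u^2\le CV$, and let $\psi$ satisfy \eqref{eq:psi}. Put $p=(V,u)$ and
\[
\bar g(s)=\int_0^1\partial_x\psi(p(s-)+\theta\Delta p(s))\,d\theta,\qquad
\bar k(s)=\int_0^1\partial_v\psi(p(s-)+\theta\Delta p(s))\,d\theta .
\]
Then
\begin{equation}\label{eq:jumpid}
\psi(p(s+))-\psi(p(s-))=\bar g(s)\Delta u(s)+\bar k(s)\Delta V(s).
\end{equation}
Let $\hat p$ be either of the two functions $s\mapsto p(s)$ and $s\mapsto p(s-)$, and put $g=\partial_x\psi\circ\hat p$ and $k=\partial_v\psi\circ\hat p$. Integrals against $du$ are Henstock-Kurzweil integrals, and those against $dV$ are Lebesgue-Stieltjes integrals.

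\begin{thm}\label{thm:chain}
\begin{itemize}
\item[(a)] If $u\in\cQ$, then $\int_0^T\bar g\,du$ exists and
\[
\psi(p(T))-\psi(p(0))=\int_0^T\bar g\,du+\int_0^T\bar k\,dV .
\]
\item[(b)] $B_u$ is negligible on $\{V=0\}$. If $\int_0^T\bar g\,du$ exists, then $B_u$ is negligible on every relatively open interval $U\subset[0,T]$ on which $\partial_x^2\psi\circ p$ is strictly positive or strictly negative.
\item[(c)] If $\sigma_2(u)<\infty$, then $\int_0^T(\bar g-g)\,du$ exists and
\[
\int_0^T(\bar g-g)\,du+\int_0^T(\bar k-k)\,dV=\sum_s\bigl(\psi(p(s+))-\psi(p(s-))-g(s)\Delta u(s)-k(s)\Delta V(s)\bigr),
\]
where the sum converges absolutely.
\item[(d)] Suppose that $u$ is right-continuous, that $\int_0^Tg\,du$ exists, and that $\partial_x^2\psi$ has no zero on $[\inf V,\sup V]\times[\inf u,\sup u]$. Then $\sigma_2(u)<\infty$.
\end{itemize}
\end{thm}

We need two lemmas. The first adapts \cite{BM} to our integrators.

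\begin{lem}\label{lem:HK}
The integral $\int_0^Tf\,du$ exists if and only if there is a regulated function $I$ with $\Delta^\pm I=f\Delta^\pm u$ such that
\[
e(y,t)=I(t)-I(y)-f(y)(u(t)-u(y))
\]
is negligible. The integral then equals $I(T)-I(0)$.
\end{lem}
\begin{proof}
The requirement that $I$ be regulated with these jumps says exactly that $e(y,t)\to0$ as $t\to y$, for every $y$. Given such an $I$, add atoms to $m$ at the countably many exceptional points. Then $e(y,t)=o(m[y,t])$ for every $y$. For $\epsilon>0$, choose a gauge $\delta$ such that $|e(y,t)|\le\epsilon\,m[y,t]$ for $|t-y|\le\delta(y)$. Every $\delta$-fine Riemann sum then differs from $I(T)-I(0)$ by at most $4\epsilon\,m[0,T]$.

Conversely, suppose that the integral exists, and let $I(t)=\int_0^tf\,du$ and $\epsilon>0$. The Saks-Henstock lemma \cite[Chapter 6]{MST} provides a gauge $\delta$ such that $\sum_i|e(y_i,t_i)|\le\epsilon$ for every finite family of non-overlapping intervals with endpoints $y_i,t_i$ and $|t_i-y_i|\le\delta(y_i)$. Let $\omega(t)$ be the supremum of these sums over families in $[0,t]$. Then $\omega$ is nondecreasing with values in $[0,\epsilon]$, and $|e(y,t)|\le|\omega(t)-\omega(y)|$ for $|t-y|\le\delta(y)$. As $\epsilon$ is arbitrary, $e(y,t)\to0$ for every $y$, and $e$ is negligible by Lemma \ref{lem:negl}(i).
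\end{proof}

\begin{lem}\label{lem:mono}
Let $q$ be a regulated function on $[\alpha,\beta]$ whose negative one-sided jumps are summable. Suppose that, for some finite measure $m$ dominating Lebesgue measure and for all but countably many $y$,
\begin{equation}\label{eq:dini}
\limsup_{t\downarrow y}\frac{q(t)-q(y)}{m[y,t]}\ge0 .
\end{equation}
Then $q(\beta)-q(\alpha)\ge\sum_{\alpha<s\le\beta}\Delta^-q(s)+\sum_{\alpha\le s<\beta}\Delta^+q(s)$.
\end{lem}
\begin{proof}
Subtract from $q$ the pure jump function formed from all its negative jumps and finitely many of its positive jumps. This preserves \eqref{eq:dini} outside a countable set. So it suffices to prove $q(\beta)\ge q(\alpha)$ when $q$ has no negative jumps. After adding atoms to $m$ at the exceptional points, \eqref{eq:dini} then holds for every $y<\beta$.

Let $\epsilon>0$ and $\omega(t)=m([\alpha,t))+m([\alpha,t])$, so that $\omega(t)-\omega(y)\ge m[y,t]$ for $t>y$. Put $f=q+\epsilon\omega$ and $y=\sup\{t;\ f(t)\ge f(\alpha)\}$. Since $f$ has no negative jumps, $f(y)\ge f(\alpha)$. If $y<\beta$, then \eqref{eq:dini} provides $t>y$ with $f(t)\ge f(y)$, which is impossible. Thus $f(\beta)\ge f(\alpha)$, and we let $\epsilon\to0$.
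\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chain}]
Define
\[
I(t)=\psi(p(t-))-\int_{[0,t)}\bar k\,dV+\bar g(t)\Delta^-u(t).
\]
By \eqref{eq:jumpid}, $I$ is regulated with $\Delta^\pm I=\bar g\Delta^\pm u$, and
\[
I(T)-I(0)=\psi(p(T))-\psi(p(0))-\int_0^T\bar k\,dV .
\]
Let $e(y,t)=I(t)-I(y)-\bar g(y)(u(t)-u(y))$, and abbreviate
\[
a=u(t-)-u(y),\quad b=u(t+)-u(y),\quad c=u(t)-u(y),\quad\kappa=\partial_x^2\psi(p(y)).
\]
Thus $B_u=(a+b)c$. We claim that there is a negligible function $r$ such that, at every continuity point $y$ of $p$,
\begin{equation}\label{eq:expand}
e(y,t)=\frac\kappa2\,(B_u(y,t)-ab)+o(a^2+b^2)+r(y,t),\qquad t\to y .
\end{equation}

Let $\mu=|dV|$. Then $|V(t\pm)-V(y)|\le\mu[y,t]$, and $\bar k$ is continuous at $y$. Therefore
\begin{align}\label{eq:e}
e(y,t)={}&\bigl[\psi(p(t-))-\psi(p(y))-\nabla\psi(p(y))\cdot(p(t-)-p(y))\bigr]\\
&+(\bar g(t)-\bar g(y))(c-a)+o(\mu[y,t]).\nonumber
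\end{align}

If $V(y)>0$, then $\psi$ is smooth near $p(y)$. The square bracket equals $\frac\kappa2a^2+o(a^2+\mu[y,t])$, and
\[
\bar g(t)-\bar g(y)=\frac\kappa2(a+b)+O(a^2+b^2+\mu[y,t]).
\]
Since $c-a\to0$ and $a^2+(a+b)(c-a)=B_u-ab$, we obtain \eqref{eq:expand} with $r=o(\mu[y,t])$.

If $V(y)=0$, put $W(t)=V(t-)+V(t)+V(t+)$. Then $a^2+b^2+c^2\le CW(t)$, and $e(y,t)=O(W(t))+o(\mu[y,t])$ by \eqref{eq:psi}, \eqref{eq:holder} and \eqref{eq:e}. So it is enough to show that $W(t)$ is negligible on $\{V=0\}$. For $\eta>0$, the total variations satisfy
\[
\operatorname{Var}V=\operatorname{Var}(V\wedge\eta)+\operatorname{Var}(V\vee\eta).
\]
Total variation is lower semicontinuous under pointwise convergence, so $\operatorname{Var}(V\wedge\eta)\to0$ as $\eta\downarrow0$. Near a continuity point $y$ with $V(y)=0$ we have $V=V\wedge\eta$. There $W(t)\le3m_\eta[y,t]$, where $m_\eta$ is the Stieltjes measure of the variation function of $V\wedge\eta$. Lemma \ref{lem:negl}(i) now proves \eqref{eq:expand}, and also the first assertion of (b).

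(a) If $u\in\cQ$, then $a^2+b^2$ is negligible by Lemma \ref{lem:negl}(ii). So $e$ is negligible by \eqref{eq:expand}, and Lemma \ref{lem:HK} applies.

(b) We may assume $\kappa>0$ on $U$. Let $I^*$ and $e^*$ be given by Lemma \ref{lem:HK} for $f=\bar g$. Then $q=I-I^*$ is continuous and
\begin{equation}\label{eq:q}
q(t)-q(y)=e(y,t)-e^*(y,t).
\end{equation}
When $t$ runs through the continuity points of $u$, \eqref{eq:expand} reads
\begin{equation}\label{eq:sign}
e(y,t)=(\kappa/2+o(1))\,c^2+r(y,t).
\end{equation}
The first term is nonnegative for $t$ near $y$, on both sides of $y$. So $q$ satisfies \eqref{eq:dini} on $U$, and its time reversal $t\mapsto q(T-t)$ satisfies \eqref{eq:dini} on the reflected interval. By Lemma \ref{lem:mono}, $q$ is both nondecreasing and nonincreasing on $U$, hence constant there.

By \eqref{eq:q}, $e$ is therefore negligible on $U$. Then $a^2+b^2$ is negligible on $U$ by \eqref{eq:sign} and Lemma \ref{lem:negl}(ii). Finally, $B_u$ is negligible on $U$ by \eqref{eq:expand}.

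(c) The function $f=\bar g-g$ vanishes off a countable set. By \eqref{eq:holder}, the numbers $\beta_s=|f(s)|(|\Delta^-u(s)|+|\Delta^+u(s)|)$ satisfy $\sum_s\beta_s\le C(\sigma_2(u)+\operatorname{Var}V)$. The function
\[
I_0(t)=\sum_{s<t}f(s)\Delta u(s)+f(t)\Delta^-u(t)
\]
has the jumps $f\Delta^\pm u$, and $|I_0(t)-I_0(y)|$ is at most the sum of the $\beta_s$ over the closed interval between $y$ and $t$. This is negligible by Lemma \ref{lem:negl}(i): take for $m_\epsilon$ the measure $\sum_s\beta_s\delta_s$ with finitely many atoms removed. Lemma \ref{lem:HK} gives $\int_0^Tf\,du=\sum_sf(s)\Delta u(s)$. The bounded function $\bar k-k$ also vanishes off a countable set, so $\int_0^T(\bar k-k)\,dV=\sum_s(\bar k-k)(s)\Delta V(s)$. Add the two identities and use \eqref{eq:jumpid}.

(d) We may assume $\partial_x^2\psi\ge2\kappa_0>0$ on the rectangle. Let $I^*$ and $e^*$ be given by Lemma \ref{lem:HK} for $f=g$, and let $q=I-I^*$. Identity \eqref{eq:q} still holds at the continuity points $y$ of $p$. As in (b), both $q$ and its time reversal satisfy \eqref{eq:dini}.

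The jumps of $q$ are $\Delta^+q=0$ and $\Delta^-q=(\bar g-g)\Delta u$. Let $\hat V$ be the first component of $\hat p$, and put $w_s=|\Delta^-V(s)|+|\Delta^+V(s)|$. By \eqref{eq:jumpid} and the boundedness of $\partial_v\psi$,
\[
\Delta^-q(s)=\psi(\hat V(s),u(s))-\psi(\hat V(s),u(s-))-g(s)\Delta u(s)+O(w_s),
\]
uniformly in $s$. If $\hat p(s)=p(s-)$, Taylor's formula gives $\Delta^-q(s)\ge\kappa_0(\Delta u(s))^2-Cw_s$, and we apply Lemma \ref{lem:mono} to $q$. If $\hat p=p$, the same lower bound holds for $-\Delta^-q(s)$, and we apply the lemma to the time reversal of $q$. In both cases
\[
\kappa_0\,\sigma_2(u)\le|q(T)-q(0)|+C\operatorname{Var}V<\infty .\qedhere
\]
\end{proof}

\end{document}
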